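\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sl}{\mathrm{SL}(2,\R)}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
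\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Homogeneous Lagrangian submanifolds via Lie algebras]{A Lie-algebraic proof of the classification of homogeneous Lagrangian submanifolds of the pseudo-nearly K\"ahler $\Sl\times\Sl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anarella's classification of the extrinsically homogeneous Lagrangian submanifolds of the pseudo-nearly K\"ahler $\Sl\times\Sl$. We find the subalgebras of $\mathfrak{sl}(2,\R)^3$ with a Lagrangian orbit directly, by linear algebra with $2\times2$ matrices. The same algebras give the geometry of the examples and show that no two of them are congruent.
\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold is nearly K\"ahler if the covariant derivative of its almost complex structure is skew-symmetric. Non-K\"ahler examples first occur in dimension six, where Butruille \cite{Bu} showed that the simply connected homogeneous Riemannian ones are $\mathbb S^6$, $\mathbb S^3\times\mathbb S^3$, $\mathbb CP^3$ and the flag manifold of $\mathbb C^3$. With an indefinite metric there are further examples. One of them is $\Sl\times\Sl$, the split counterpart of $\mathbb S^3\times\mathbb S^3$; see \cite{SS,GV}.

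This article is about the Lagrangian submanifolds of $\Sl\times\Sl$ that are \emph{extrinsically homogeneous}, that is, orbits of Lie subgroups of $\Sl^3$. Submanifolds are taken to be connected. Anarella and Van der Veken \cite{AV} found the totally geodesic Lagrangian submanifolds. Anarella \cite{A} then classified the extrinsically homogeneous ones, extending the methods used for $\mathbb S^3\times\mathbb S^3$ in \cite{BMVV}. One of his families has since appeared in Ueno's work on generalized Killing spinors \cite{U}. Our purpose is to give a simpler proof of this classification. We write $o=(\Id,\Id)$ and
\[
\ii=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\jj=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\kk=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

\begin{theorem}[Anarella \cite{A}]\label{main}
Every extrinsically homogeneous Lagrangian submanifold of the pseudo-nearly K\"ahler $\Sl\times\Sl$ is congruent to an open subset of the image of one of the following injective isometric immersions $f$. In each case the image is the orbit of $o$ under a subgroup $H\subset\Sl^3$, and $K$ denotes the sectional curvature.
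{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{cccccl}
\hline
 &(M,g)&f&H&\text{Isotropy}&\text{Properties}\\ \hline
1&(\Sl,\frac23\li\,,\ri)&(u,u)&\Sl&0&\text{tot.\ geodesic, }K=-\frac32\\
2&(\Sl,g^+)&(u,\ii u\ii)&\Sl&0&\text{tot.\ geodesic}\\
3&(\Sl,g^-)&(u,-\kk u\kk)&\Sl&0&\text{tot.\ geodesic}\\
4&(\mathrm{PSL}(2,\R),\frac83\li\,,\ri)&(\ii u\ii u^{-1},\jj u\jj u^{-1})&\Sl&\Z_2&K=-\frac38\\
5&\R^3_1/\Z&(e^{v\ii}e^{-u\kk},e^{w\jj}e^{-u\kk})&\R^2\times\mathbb S^1&0&K=0\\
6&(\R^3,\hat g)&\iota&\R\ltimes_{\varphi_0}\R^2&0&K=-\frac32\\
7&(\R^3/H_\lambda,g_\lambda)&f_\lambda,\ \lambda\in\R&(\R\ltimes_{\varphi_1}\R^2)/H_\lambda&0&K=-\frac32\\
8&(\R^3,\tilde g)&\jmath&\R\ltimes_{\varphi_2}\R^2&0&\\ \hline
\end{array}
\]}%
The Berger-like metrics $g^\pm$ are defined in Example~\ref{ex123}, and the data of rows 6, 7 and 8 in Examples~\ref{ex6}, \ref{ex7} and~\ref{ex8}. Conversely, all these submanifolds are Lagrangian and extrinsically homogeneous. No two of them are congruent, even locally, and this includes the $f_\lambda$ for different $\lambda$.
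\end{theorem}

The maps in the table are called embeddings in \cite{A}. We show that they are homeomorphisms onto their images with one exception: $f_\lambda$ is only an injective immersion when $\lambda<0$ and $\sqrt{1-2/\lambda}$ is irrational.

The proof in \cite{A}, which is the only one we know of, starts from four normal forms for an almost product structure along the submanifold. For each of them it constructs a canonical frame and solves the Codazzi equations, and it then integrates the resulting systems of differential equations. None of these steps is needed here. A subalgebra of $\mathfrak{sl}(2,\R)^3$ with a Lagrangian orbit through $o$ is isotropic for the form
\[
\Omega(X,Y)=\li x_1,y_2-y_3\ri+\li x_2,y_3-y_1\ri+\li x_3,y_1-y_2\ri .
\]
We use this condition from the start, so that no list of subalgebras is required. The immersions are then obtained by exponentiating. We use no result of \cite{A} or \cite{AV}.

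Looking for homogeneous Lagrangian submanifolds among the orbits of subgroups is a standard idea. For $\mathbb CP^3$ it was carried out by Aslan \cite{As}, with moment-type maps for $\mathrm{SU}(2)$, and by Liefsoens and Van der Veken \cite{LV}, with the list of subalgebras of $\mathfrak{sp}(2)$. See also Storm \cite{St} for the flag manifold. Our arguments with graphs of isomorphisms are instances of Goursat's lemma. The examples themselves are all taken from \cite{A,AV}.

Section~\ref{sec2} describes the ambient space and its isometries. Section~\ref{sec3} translates the Lagrangian condition into algebra. Section~\ref{sec4} presents the examples and classifies the subalgebras, and Section~\ref{sec5} deduces Theorem~\ref{main}.

\section{The pseudo-nearly K\"ahler $\Sl\times\Sl$}\label{sec2}

\subsection{The manifold $\Sl$}
Let $G=\Sl$ and $\fg=\mathfrak{sl}(2,\R)$. The form $\li x,y\ri=\frac12\operatorname{tr}(xy)$ on $\fg$ defines a bi-invariant Lorentzian metric of curvature $-1$ on $G$. With $x\times y=\frac12[x,y]$, the form $\li x\times y,w\ri$ is a volume form on $\fg$, and
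\begin{equation}\label{cross}
xy=\li x,y\ri\Id+x\times y,\qquad (x\times y)\times w=\li y,w\ri x-\li x,w\ri y .
\end{equation}
Put $E=\frac12(\jj+\kk)$ and $F=\frac12(\jj-\kk)$. These vectors are null and orthogonal to $\ii$, and
\[
\li\ii,\ii\ri=1,\quad \li E,F\ri=\tfrac12,\quad [\ii,E]=2E,\quad[\ii,F]=-2F,\quad[E,F]=\ii .
\]

We use the following elementary facts freely. Null vectors are understood to be non-zero.
\begin{itemize}
\item The non-zero proper subalgebras of $\fg$ are the lines and the Borel subalgebras $n^\perp$, with $n$ null. The line $\R n$ is the only null line in $n^\perp$, and it lies in every non-zero ideal of $n^\perp$. We write $\fb=E^\perp=\R\ii\oplus\R E$.
\item The group $\Aut\fg=\{\Ad_c:c\in\mathrm{GL}(2,\R)\}$ equals $\mathrm{SO}(2,1)$, and it acts on $G$ too. It is transitive on ordered pairs of distinct null lines, and on pairs $(a,n)$ with $a\times n=n\neq0$.
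\item Diagonal matrices act by $(\ii,E,F)\mapsto(\ii,tE,t^{-1}F)$, with $t\ne0$ arbitrary.
\end{itemize}
Write an invertible matrix as $c=t+v$, with $t$ scalar and $v\in\fg$, and put $\rho(c)=tv/\det c$. This does not change when $c$ is rescaled. From $c^{-1}=(t-v)/\det c$ we get $\Ad_c-\Ad_c^{-1}=2\ad\rho(c)$, and hence
\begin{equation}\label{skew}
\li x,\Ad_cy\ri-\li\Ad_cx,y\ri=-2\li\rho(c),[x,y]\ri .
\end{equation}

\subsection{The homogeneous nearly K\"ahler structure}
The group $G^3$ acts on $G\times G$ by $(a,b,c)\cdot(p,q)=(apc^{-1},bqc^{-1})$, and the stabilizer of $o$ is the diagonal. An element $X=(x_1,x_2,x_3)$ of $\fg^3$ induces the tangent vector $(x_1-x_3,x_2-x_3)$ at $o$. We read indices modulo $3$ and write $\pi_iX=x_i$. The nearly K\"ahler structure is the $G^3$-invariant structure given at $o$ by
\begin{equation}\label{gJ}
g(X,Y)=\sum_i\li x_i,y_i\ri-\frac13\Big\li\sum_ix_i,\sum_iy_i\Big\ri,\qquad
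J(\alpha,\beta)=\frac1{\sqrt3}(\alpha-2\beta,2\alpha-\beta).
\end{equation}
The vector $J(x_1-x_3,x_2-x_3)$ is induced by the triple with components $(x_{i-1}-x_{i+1})/\sqrt3$. Therefore
\begin{equation}\label{Omega}
\Omega(X,Y):=\sqrt3\,g(JX,Y)=\sum_i\li x_i,\,y_{i+1}-y_{i-1}\ri .
\end{equation}

\subsection{The isometry group}
As in \cite{A}, an isometry is required to preserve $g$ and to preserve $J$ up to sign. Let $\Gamma=\Aut\fg\times S_3$ act on $G^3$ by applying one automorphism to all three factors and by permuting the factors. This action preserves the diagonal. By \eqref{gJ} and \eqref{Omega}, it induces isometries of $G\times G$ that fix $o$.

The next lemma is a form of the description of the isometry group in \cite{A}; compare \cite{MV,AL} for $\mathbb S^3\times\mathbb S^3$. It is needed only for the non-congruence statement. We prove it in the usual way for 3-symmetric spaces \cite{Gr}, through the canonical connection.

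\begin{lemma}\label{iso}
Every isometry that fixes $o$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Identify the tangent space at $o$ with $\fm=\{X:\sum x_i=0\}$. Identify $\fm$ with $\fg\otimes\mathbb C$ by $x_i=\zeta^{-i}z+\zeta^i\bar z$, where $\zeta=e^{2\pi\sqrt{-1}/3}$. Then $J$ is multiplication by $\sqrt{-1}$, and the cyclic permutations are the multiplications by powers of $\zeta$. The bracket of $z,w\in\fm$ has $\fm$-component $[\bar z,\bar w]$ and diagonal component $2\operatorname{Re}[z,\bar w]$.

The space is naturally reductive. By \cite[Ch.~X, \S\S2--3]{KN}, its canonical connection $\nabla^c$ makes invariant tensors parallel and has curvature $R^c(z,w)=-\ad(2\operatorname{Re}[z,\bar w])$. Moreover, the Levi-Civita connection is $\nabla=\nabla^c+D$ with $D_zw=\frac12[\bar z,\bar w]$. As $D_z$ anticommutes with $J$, we have $D=\frac12J\nabla J$. So isometries preserve $D$, $\nabla^c$ and $R^c$.

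Let $L$ be the differential at $o$ of an isometry fixing $o$. After composing with a transposition if necessary, $L$ is complex linear. It normalizes the span $\ad\fg$ of the operators $R^c(z,w)$, so after composing with an element of $\Aut\fg$ it commutes with $\ad\fg$. By Schur's lemma, $L$ is a scalar $\mu$. Invariance of $D$ gives $\mu=\bar\mu^2$, so $\mu^3=1$. Thus $L$ is the differential of a cyclic permutation, and an isometry is determined by its $1$-jet.
\end{proof}

\section{Lagrangian submanifolds of $\Sl\times\Sl$}\label{sec3}

A submanifold is Lagrangian if it is three-dimensional, its induced metric is non-degenerate, and $J$ maps its tangent spaces to its normal spaces. Accordingly, we call a subalgebra $\fh\subset\fg^3$ \emph{Lagrangian} if $\Omega$ vanishes on $\fh$ and the space
\[
V=\{(x_1-x_3,x_2-x_3):X\in\fh\}
\]
is three-dimensional and non-degenerate. By invariance of $g$ and $J$, this holds exactly when the orbit of $o$ under the corresponding connected subgroup is Lagrangian. Note that $\dim\fh\ge3$, and that $\Gamma$ permutes the Lagrangian subalgebras.

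Non-degeneracy enters the classification only through the following lemma.

\begin{lemma}\label{nondeg}
Let $\fh$ be Lagrangian and let $U\subset\fg$ be a subspace. Then $\dim(V\cap(U\times U))\le\dim U$. In particular, no proper subspace of $\fg$ contains all three projections $\pi_i\fh$.
\end{lemma}

\begin{proof}
We have $V\cap JV=V\cap V^\perp=0$, and $U\times U$ is $J$-invariant. So $W=V\cap(U\times U)$ satisfies $W\oplus JW\subset U\times U$.
\end{proof}

The next lemma gives the curvature in rows 6 and 7.

\begin{lemma}\label{curv}
Let $\fh$ be a three-dimensional Lagrangian subalgebra with $x_2-x_3\in\R E$ for all $X\in\fh$. Then its orbit has constant curvature $-\frac32$.
\end{lemma}

\begin{proof}
Put $x'=\frac12(x_2+x_3)$. For $X\in\fh$, formula \eqref{gJ} gives
\[
g(X,X)=\tfrac23\li x_1-x',x_1-x'\ri+\tfrac12\li x_2-x_3,x_2-x_3\ri=\tfrac23\li x_1-x',x_1-x'\ri .
\]
Since $[x_2-x_3,y_2-y_3]=0$ on $\fh$, the map $X\mapsto(x_1,x')$ is a homomorphism to $\fg^2$. The simply connected group of $\fh$ therefore acts on $(G,\frac23\li\,,\ri)$ by left and right translations. Its orbit maps through $\Id\in G$ and through $o$ induce the same left-invariant metric. This metric is non-degenerate, so the first orbit map is a local isometry.
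\end{proof}

\section{Extrinsically homogeneous Lagrangian submanifolds}\label{sec4}

We attach a Lagrangian subalgebra $\fl_j$ to row $j$ of the table, and show that up to $\Gamma$ every Lagrangian subalgebra lies in one of them. A \emph{null axis} is an element of $\fg^3$ with one null component and two zero components. We treat non-solvable algebras first, and then solvable algebras with and without a null axis.

\subsection{Non-solvable subalgebras}

\begin{example}\label{ex123}
For $\sigma\in\Aut\fg$ with $\sigma^2=\id$, let
\[
\fl_\sigma=\{(x,\sigma x,y):x,y\in\fg,\ \sigma y=y\}.
\]
Its orbit is $\{(u,\sigma u):u\in G\}$, on which $H=\{(u,\sigma u,\Id)\}$ acts simply transitively. The orbit is totally geodesic, being the fixed point set of the isometry $(p,q)\mapsto(\sigma q,\sigma p)$. We have
\[
\Omega\big((x,\sigma x,0),(y,\sigma y,0)\big)=\li x,\sigma y\ri-\li\sigma x,y\ri=0 .
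\]
By \eqref{gJ}, the induced left-invariant metric is $\frac23\li\,,\ri$ on the $(+1)$-eigenspace of $\sigma$ and $2\li\,,\ri$ on the $(-1)$-eigenspace, and these spaces are orthogonal. So $\fl_\sigma$ is Lagrangian.

If $\Ad_c^2=\id$, then $c$ is scalar or traceless. Hence $\sigma$ is conjugate to $\id$, $\Ad_\ii$ or $\Ad_\kk$. We call the corresponding algebras $\fl_1,\fl_2,\fl_3$. They give rows 1--3, where $g^+$ and $g^-$ are the metrics just described for $\Ad_\ii$ and $\Ad_\kk$.
\end{example}

\begin{example}\label{ex4}
Let $\fl_4=\{(\Ad_\ii x,\Ad_\jj x,x):x\in\fg\}$ and $H=\{(\ii u\ii,\jj u\jj,u):u\in G\}$. The form $\Omega$ vanishes on $\fl_4$ by \eqref{skew}, because $\ii$, $\jj$ and $\ii\jj$ are traceless. Since $\Ad_\ii+\Ad_\jj+\id=-\Ad_\kk$, the induced metric is $(3-\frac13)\li\,,\ri=\frac83\li\,,\ri$, of curvature $-\frac38$. The point $(\ii u\ii u^{-1},\jj u\jj u^{-1})$ determines $\Ad_u\ii$ and $\Ad_u\jj$, and so it determines $\Ad_u$ continuously. Thus the isotropy is $\{\pm\Id\}$, and we obtain the embedding in row 4.
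\end{example}

\begin{proposition}\label{P1}
Up to $\Gamma$, a non-solvable Lagrangian subalgebra $\fh$ is contained in $\fl_1$, $\fl_2$ or $\fl_3$, or equals $\fl_4$.
\end{proposition}

\begin{proof}
By Levi's theorem, $\fh$ contains a simple subalgebra $\fs$. Each $\pi_i|_\fs$ is zero or an isomorphism onto $\fg$. Choose $\fs$ with the least number $r$ of non-zero projections.

\emph{Case $r=1$.} Say $\fs=0\oplus0\oplus\fg$. As $\Omega((0,0,y),X)=\li y,x_1-x_2\ri$, we get $x_1=x_2$ on $\fh$. So $\fh\subset\fl_1$.

\emph{Case $r=2$.} Say $\fs=\{(x,\sigma x,0)\}$ with $\sigma\in\Aut\fg$. The vanishing of $\Omega$ on $\fs$ says that the orthogonal map $\sigma$ is self-adjoint, so $\sigma^2=\id$. Modulo $\fs$, any element of $\fh$ has the form $(0,w,y)$. If $w\ne0$, repeated brackets with $\fs$ give $0\oplus\fg\oplus0\subset\fh$, against the choice of $\fs$. So $w=0$. Now $\Omega((0,0,y),\fs)=0$ gives $y\perp(\id-\sigma)\fg$, that is, $\sigma y=y$. Hence $\fh\subset\fl_\sigma$.

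\emph{Case $r=3$.} The ideal $\fh\cap\ker\pi_3$ is solvable by the choice of $\fs$. Its projections are solvable ideals of $\fg$, so it is zero. Thus $\fh=\{(\Ad_ax,\Ad_bx,x)\}$ for invertible matrices $a=s+v$ and $b=t+w$, where $v,w\in\fg$.

We claim that $v,w,v\times w$ are independent. If $v,w\in\R u$ with $u\neq0$, then $(u,u,u)\in\fh$ and $\dim V\le2$, which is false. If $v,w$ span a two-dimensional subalgebra, we may assume that it is $\fb$. Then $a$ and $b$ are upper triangular, and the elements $x\in\fb$ give a plane in $V\cap(\R E\times\R E)$. This contradicts Lemma~\ref{nondeg} and proves the claim.

By \eqref{skew}, the vanishing of $\Omega$ on $\fh$ reads
\[
\rho(a)-\rho(b)+\rho(a^{-1}b)=0 .
\]
Here $a^{-1}b$ is a multiple of $m+(sw-tv-v\times w)$, with $m=st-\li v,w\ri$. The coefficient of $v\times w$ in the equation gives $m=0$. Then $\rho(a)=\rho(b)$, so $s=t=0$ and $\li v,w\ri=0$. Therefore $v,w,v\times w$ is an orthogonal basis, and the three involutions $\Ad_v,\Ad_w,\Ad_{v\times w}$ relate the components of $\fh$ in pairs. After permuting the factors we may assume that $v\times w$ is the timelike vector. An automorphism then takes $\R v,\R w$ to $\R\ii,\R\jj$, and $\fh$ to $\fl_4$.
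\end{proof}

\subsection{Solvable subalgebras with a null axis}
The examples in rows 6--8 have a basis with
\[
[e_1,e_2]=\mu e_2,\qquad[e_1,e_3]=\nu e_3,\qquad[e_2,e_3]=0 .
\]
The simply connected group is $\R\ltimes_\varphi\R^2$ with $\varphi(t)=\operatorname{diag}(e^{\mu t},e^{\nu t})$, and its orbit map is
\begin{equation}\label{orbit}
(t,u,v)\longmapsto(p,q)=\exp(ue_2+ve_3)\exp(te_1)\cdot o .
\end{equation}
In the left-invariant frame $\partial_t,\ e^{\mu t}\partial_u,\ e^{\nu t}\partial_v$, the induced metric has the constant matrix $(g(e_a,e_b))$. In each example, substitution in \eqref{Omega} shows that $\Omega(e_a,e_b)=0$. The matrix, computed from \eqref{gJ}, is invertible, so the algebra is Lagrangian.

\begin{example}\label{ex7}
For $\lambda\in\R$ put $z=-\frac\lambda3E-3F$ and $y=z+\frac23E$, so that $\li y,y\ri=\lambda-2$ and $\li z,z\ri=\lambda$. Let $\fl_7^\lambda$ be spanned by
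\[
e_1=(\ii,0,0),\qquad e_2=(E,0,0),\qquad e_3=(0,y,z).
\]
Here $(\mu,\nu)=(2,0)$, which defines $\varphi_1$. The map \eqref{orbit} and its metric are
\[
f_\lambda=(e^{uE}e^{t\ii}e^{-vz},\,e^{vy}e^{-vz}),\qquad
g_\lambda=\begin{pmatrix}\frac23&0&0\\0&0&1\\0&1&\frac23(\lambda-1)\end{pmatrix}.
\]
By Lemma~\ref{curv}, $K=-\frac32$.

Suppose that $f_\lambda(t,u,v)=o$. Then $e^{uE}e^{t\ii}=e^{vy}=e^{vz}$. This matrix commutes with the independent elements $y$ and $z$, so it is scalar. It has positive diagonal, so it is $\Id$. Hence the stabilizer of $o$ equals the kernel
\[
H_\lambda=\{(0,0,v):e^{vy}=e^{vz}=\Id\}
\]
of the homomorphism to $G^3$, and $f_\lambda$ is injective on $\R^3/H_\lambda$. Since $y^2=(\lambda-2)\Id$ and $z^2=\lambda\Id$, we have $H_\lambda\cong\Z$ if $\lambda=2n^2/(n^2-m^2)$ with integers $m>n>0$, and $H_\lambda=0$ otherwise.

If $H_\lambda\ne0$, then $f_\lambda$ is proper on $\R^3/H_\lambda=\R^2\times\mathbb S^1$, so it is an embedding. If $\lambda\ge0$, the first column of $p^{-1}$ has slope $-3\tanh(\sqrt\lambda\,v)/\sqrt\lambda$, read as $-3v$ for $\lambda=0$. This recovers $v$, and then $t$ and $u$, continuously, so $f_\lambda$ is again an embedding. For the remaining $\lambda$, the curve $(e^{vy},e^{vz})$ is an irrational winding of a torus. Then $f_\lambda(0,0,v_k)\to o$ for some sequence $v_k\to\infty$.
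\end{example}

\begin{example}\label{ex8}
Let $\fl_8$ be spanned by
\[
e_1=-\tfrac12(2\ii,\ \ii,\ \ii-2E),\qquad e_2=(E,0,0),\qquad e_3=(0,\ F,\ F+\ii-E).
\]
Here $(\mu,\nu)=(-2,1)$, which defines $\varphi_2$. Let $\jmath$ be the map \eqref{orbit}. Its metric is
\[
\tilde g=\frac16\begin{pmatrix}1&0&2\\0&0&-2\\2&-2&2\end{pmatrix}.
\]
We have $pq^{-1}=e^{uE}e^{-t\ii/2}e^{-vF}$. The factors in this triangular decomposition depend smoothly on the product, so $\jmath$ is an embedding and the isotropy is trivial.
\end{example}

\begin{proposition}\label{P2}
Up to $\Gamma$, a solvable Lagrangian subalgebra $\fh$ containing a null axis is contained in $\fl_1$, or equals some $\fl_7^\lambda$ or $\fl_8$.
\end{proposition}

\begin{proof}
We may assume that $(E,0,0)\in\fh$. The projections of $\fh$ are proper subalgebras of $\fg$, so $\pi_1\fh\subset\fb$. The condition $\Omega((E,0,0),\fh)=0$ says that
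\begin{equation}\label{modb}
\li E,x_2\ri=\li E,x_3\ri\qquad\text{for all }X\in\fh .
\end{equation}
By Lemma~\ref{nondeg}, neither $\pi_2\fh$ nor $\pi_3\fh$ lies in $\fb$.

Let $\fp=\{(x_2,x_3):X\in\fh\}$. The set $\{x:(x,0)\in\fp\}$ is an ideal of $\pi_2\fh$, and it lies in $\fb$ by \eqref{modb}. Suppose that it is non-zero. Then either $\pi_2\fh$ is a line in $\fb$, or it is a Borel subalgebra whose null line lies in $\fb$. Both give $\pi_2\fh\subset\fb$, so the ideal is zero. The same holds with the two factors exchanged. Hence $\fp$ is the graph of an isomorphism $\pi_2\fh\to\pi_3\fh$, and $\dim\fp$ is $1$ or $2$.

\emph{Case $\fp=\R(y,z)$.} As $\dim\fh\ge3$, we have $\fh=\fb\oplus\fp$, and $\Omega=0$ gives $y-z\in\fb^\perp=\R E$. If $y=z$, then $\fh\subset\fl_1$. Suppose that $y\neq z$. Since $z\notin\fb$, conjugation by a suitable $e^{sE}$ removes the $\ii$-component of $z$. Then
\[
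y=\alpha E+\gamma F,\qquad z=\beta E+\gamma F,\qquad \li y,y\ri-\li z,z\ri=(\alpha-\beta)\gamma\ne0 .
\]
By exchanging the last two factors if necessary and rescaling $(y,z)$, we make this number $-2$. A diagonal conjugation makes $\gamma=-3$. Thus $\fh=\fl_7^\lambda$ with $\lambda=-3\beta$.

\emph{Case $\dim\fp=2$.} We may assume that $\pi_2\fh=F^\perp$. By \eqref{modb}, the isomorphism sends $F$ to a null vector with $F$-coefficient $1$. Such a vector has the form $F+t\ii-t^2E=\Ad_{e^{tE}}F$. The isomorphism preserves $[\ii,F]=-2F$, so it sends $\ii$ to some $\Ad_{e^{tE}}(\ii+sF)$, and \eqref{modb} gives $s=0$. Hence $x_3=\Ad_{e^{tE}}x_2$ on $\fh$.

If $t=0$, then $\fh\subset\fl_1$ up to a permutation. Otherwise a diagonal conjugation makes $t=1$. Then $\fh$ contains elements $(a,\ii,\ii-2E)$ and $(a',F,F+\ii-E)$ with $a,a'\in\fb$. Their bracket has first component in $\R E$, so $\fh$ contains $e_3=(0,F,F+\ii-E)$. Every element $(a,\ii,\ii-2E)$ of $\fh$ satisfies
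\[
0=\Omega\big((a,\ii,\ii-2E),e_3\big)=2-\li a,\ii\ri ,
\]
so $a\in2\ii+\R E$. In particular $(\ii,0,0)\notin\fh$, and $\fh=\fl_8$.
\end{proof}

\subsection{Solvable subalgebras without a null axis}

\begin{example}\label{ex5}
Let $\fl_5=\R\ii\oplus\R\jj\oplus\R\kk$ and $H=\{(e^{v\ii},e^{w\jj},e^{u\kk})\}\cong\R^2\times\mathbb S^1$. The form $\Omega$ vanishes on $\fl_5$ because $\ii,\jj,\kk$ are orthogonal. The orbit map is the one in row 5, and it induces the flat metric $\frac23(-du^2+dv^2+dw^2)$. The polar decompositions of its two components recover $v$, $w$ and $u$ modulo $2\pi$. So it is an embedding and the isotropy is trivial.
\end{example}

\begin{example}\label{ex6}
Let $\fl_6$ be spanned by
\[
e_1=(\ii,-\ii,-\ii),\qquad e_2=(\tfrac92F,E,0),\qquad e_3=(-\tfrac92F,0,E).
\]
Here $(\mu,\nu)=(-2,-2)$, which defines $\varphi_0$. The map \eqref{orbit} and its metric are
\[
\iota=\big(e^{9(u-v)F/2}e^{2t\ii}e^{-vE},\ e^{(u-v)E}\big),\qquad \hat g=\operatorname{diag}\big(\tfrac83,-\tfrac32,\tfrac32\big).
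\]
As in Example~\ref{ex8}, the triangular decomposition shows that $\iota$ is an embedding and that the isotropy is trivial. By Lemma~\ref{curv}, $K=-\frac32$.
\end{example}

\begin{proposition}\label{P3}
Up to $\Gamma$, a solvable Lagrangian subalgebra $\fh$ containing no null axis is contained in $\fl_1$, $\fl_2$ or $\fl_3$, or equals $\fl_5$ or $\fl_6$.
\end{proposition}

\begin{proof}
Let $I$ be the set of indices for which $\pi_i\fh$ is a Borel subalgebra $n_i^\perp$. The other projections have dimension at most one. For $i\in I$, define a non-zero linear form $\chi_i$ on $\fh$ by $x_i\times n_i=\chi_i(X)n_i$.

The ideal $[\fh,\fh]$ lies in $\bigoplus_{i\in I}\R n_i$ and projects onto each summand. As $\fh$ acts diagonally on this sum, with weights $2\chi_i$, the ideal is the sum of its weight spaces. If one $\chi_i$ differed from all the others, $[\fh,\fh]$ would contain a null axis. So either $I$ is empty, or $|I|\ge2$ and all the $\chi_i$ equal one form $\chi$. In the second case fix $A=(a_1,a_2,a_3)\in\fh$ with $\chi(A)=1$. Then $a_i\times n_i=n_i$ and $\pi_i(\ker\chi)=\R n_i$ for $i\in I$.

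\emph{Case $I=\emptyset$.} As $\dim\fh\ge3$, the algebra $\fh$ is a sum of three lines, one in each factor. These lines are mutually orthogonal because $\Omega=0$, and they span $\fg$ by Lemma~\ref{nondeg}. Hence $\fh=\fl_5$ up to $\Gamma$.

\emph{Case $|I|=2$.} Say $I=\{1,2\}$ and $\pi_1\fh=\fb$. For $X\in\ker\chi$, the element $\frac12[A,X]=(x_1,x_2,0)$ lies in $\fh$. Since there is no null axis, these elements fill a line, which we may assume to be spanned by $(n_1,n_2,0)$. Let $\sigma=\Ad_c$ be the automorphism taking $(a_1,n_1)$ to $(a_2,n_2)$, and write $c=t+v$. Then $x_2=\sigma x_1$ on $\fh$, and $\dim\fh\ge3$ forces
\[
\fh=\{(x,\sigma x,0):x\in\fb\}\oplus\R(0,0,y),\qquad y\ne0 .
\]
By \eqref{skew}, the vanishing of $\Omega$ means that $t\li v,E\ri=0$ and $y\perp(\id-\sigma)\fb$.

If $v\notin\fb$, then $t=0$, so $\sigma$ is an involution fixing $v$. Hence $(\id-\sigma)\fb=(\id-\sigma)\fg$, which gives $\sigma y=y$ and $\fh\subset\fl_\sigma$. If $v\in\fb$, then $\sigma\fb=\fb$ and $(\id-\sigma)\fb\subset\R E$. By Lemma~\ref{nondeg}, $y\notin\fb=E^\perp$. So $(\id-\sigma)\fb=0$ and $\fh\subset\fl_1$.

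\emph{Case $|I|=3$.} Now $\ker\chi$ is a subspace of $\bigoplus\R n_i$ of dimension at least two, and it contains no null axis. After rescaling the $n_i$,
\[
\ker\chi=\{(t_1n_1,t_2n_2,t_3n_3):t_1+t_2+t_3=0\}.
\]
Put $\gamma_i=\li n_{i+1},n_{i-1}\ri$ and $\kappa_i=\li n_i,a_{i+1}-a_{i-1}\ri$. The conditions $\Omega(\ker\chi,\ker\chi)=0$ and $\Omega(\ker\chi,A)=0$ read
\[
\gamma_1+\gamma_2+\gamma_3=0,\qquad\kappa_1=\kappa_2=\kappa_3 .
\]
Substituting $n_i=a_i\times n_i$ and using \eqref{cross}, we find for each $i$ that
\[
\li n_1\times n_2,n_3\ri=\li n_i\times n_{i+1},n_{i-1}\ri=\gamma_{i-1}\li a_i,n_{i-1}\ri-\gamma_{i+1}\li a_i,n_{i+1}\ri .
\]
Summing over $i$ gives $3\li n_1\times n_2,n_3\ri=\sum_i\gamma_i\kappa_i=0$. So the $n_i$ lie in a plane. A plane contains at most two null lines, so two of the lines $\R n_i$ coincide. By Lemma~\ref{nondeg}, the third is different.

We may thus assume that $n_1\in\R F$, $n_2=E$ and $n_3\in\R E$. Then $\sum\gamma_i=0$ gives $n_3=-E$, and $\ker\chi$ is spanned by $(0,E,E)$ and $(kF,E,0)$ for some $k\ne0$. Adding an element of $\ker\chi$ to $A$, we arrange that $A=(-\ii,\ii+sE,\ii)$. Now $0=\Omega((kF,E,0),A)=\frac12ks$, so $s=0$. Exchanging the last two factors replaces $k$ by $-k$, and diagonal conjugations multiply $k$ by arbitrary positive numbers. We can therefore take $k=\frac92$, and then $\fh=\fl_6$.
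\end{proof}

\begin{remark}
We compare rows 6--8 with the formulas in \cite[Section~4]{A}. There the opposite group law is used, so the metrics are right-invariant, and the product in \eqref{orbit} is written as a single exponential. The bases of $\fl_6$ and $\fl_7^\lambda$ are the same as ours. The basis used for $\jmath$ is obtained from
\[
e_1+\tfrac{17}8e_2+2e_3,\qquad-3e_2,\qquad\tfrac{8\sqrt6}3e_3
\]
by applying the element $(x_1,x_2,x_3)\mapsto(\psi x_3,\psi x_1,\psi x_2)$ of $\Gamma$, where $\psi$ is the automorphism
\[
\psi(\ii)=\ii-F,\qquad\psi(E)=-\tfrac{\sqrt6}{18}(2\ii+4E-F),\qquad\psi(F)=-\tfrac{3\sqrt6}4F .
\]
In this basis $\tilde g$ has the matrix given in \cite{A}. So the two versions of $\jmath$ are congruent after a change of coordinates.
\end{remark}

\section{Proof of the main theorem}\label{sec5}

By \emph{the list} we mean the algebras $\fl_1,\dots,\fl_6$, $\fl_7^\lambda$ ($\lambda\in\R$) and $\fl_8$.

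\begin{lemma}\label{distinct}
If $\fl$ and $\fl'$ are in the list and $\gamma\fl\subset\fl'$ for some $\gamma\in\Gamma$, then $\fl=\fl'$.
\end{lemma}

\begin{proof}
Every member of the list other than $\fl_1$ contains an element with three distinct components. This settles the case $\fl'=\fl_1$.

Suppose that $\fl'$ is $\fl_2$ or $\fl_3$. Then one projection of $\fl$ has dimension at most one, and the other two have the same kernel. The first property leaves $\fl_2,\fl_3,\fl_5,\fl_7^\lambda$, and the second excludes $\fl_5$ and $\fl_7^\lambda$. The one-dimensional projection is spacelike for $\fl_2$ and timelike for $\fl_3$, so $\fl=\fl'$.

In the remaining cases $\dim\fl'=3$, so $\gamma\fl=\fl'$. The algebra $\fl_4$ is simple and $\fl_5$ is abelian. The algebras $\fl_6,\fl_7^\lambda,\fl_8$ are solvable and non-abelian, and the unordered pairs $\{\mu,\nu\}$, taken up to scale, distinguish them. Finally, the centre of $\fl_7^\lambda$ is $\R(0,y,z)$. So its $\Gamma$-orbit determines the unordered pair $\{\li y,y\ri,\li z,z\ri\}=\{\lambda-2,\lambda\}$ up to a positive factor, and this determines $\lambda$.
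\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The examples of Section~\ref{sec4} show that the maps in the table are injective Lagrangian immersions onto orbits, with the stated metrics, groups, isotropy and properties.

Let $M$ be any extrinsically homogeneous Lagrangian submanifold. After a translation, $M$ is the orbit of $o$ under a connected subgroup of $G^3$, whose Lie algebra $\fh$ is Lagrangian. By Propositions~\ref{P1}, \ref{P2} and~\ref{P3}, after applying an element of $\Gamma$ we have $\fh\subset\fl$ for some $\fl$ in the list. Then $M$ lies in the orbit of $\fl$. Both are three-dimensional, so $M$ is open in that orbit.

Finally, let $\fl$ and $\fl'$ be in the list, and suppose that an isometry maps an open piece of the orbit of $\fl$ onto an open piece of the orbit of $\fl'$. By homogeneity we may assume that both pieces contain $o$ and that the isometry fixes $o$. By Lemma~\ref{iso}, it is an element $\gamma\in\Gamma$. The elements of $\fg^3$ whose Killing fields are tangent to the second piece near $o$ form a Lagrangian subalgebra, which contains $\gamma\fl$ and $\fl'$. By the three propositions, this subalgebra lies in a $\Gamma$-image of some $\fl''$ in the list. Lemma~\ref{distinct} now gives $\fl=\fl''=\fl'$.
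\end{proof}

\end{document}
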